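\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=26truemm]{geometry}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{Thm}{Theorem}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\C}{\mathbb{C}}\nc{\R}{\mathbb{R}}\nc{\Q}{\mathbb{Q}}\nc{\Z}{\mathbb{Z}}
\nc{\U}{\mathbf{U}}\nc{\Ui}{\U^{\imath}}\nc{\Uidot}{\dot{\U}^{\imath}}
\nc{\bfA}{\mathbf{A}}\nc{\hA}{\widehat{\bfA}}
\nc{\bfK}{\mathbf{K}}\nc{\bfL}{\mathbf{L}}\nc{\bfF}{\mathbf{F}}
\nc{\clB}{\mathcal{B}}\nc{\clC}{\mathcal{C}}\nc{\clE}{\mathcal{E}}
\nc{\clI}{\mathcal{I}}\nc{\clJ}{\mathcal{J}}\nc{\clL}{\mathcal{L}}
\nc{\clN}{\mathcal{N}}\nc{\clO}{\mathcal{O}}\nc{\clU}{\mathcal{U}}
\nc{\Ob}{\clO_{\mathrm b}}
\nc{\g}{\mathfrak{g}}\nc{\frk}{\mathfrak{k}}\nc{\frp}{\mathfrak{p}}
\nc{\lm}{\lambda}\nc{\Lm}{\Lambda}\nc{\blm}{{\boldsymbol\lambda}}
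\nc{\vep}{\varepsilon}\nc{\vpi}{\varpi}\nc{\psii}{\psi^{\imath}}
\nc{\wb}{w_\bullet}\nc{\inv}{^{-1}}\nc{\ol}{\overline}
\nc{\Hom}{\operatorname{Hom}}\nc{\End}{\operatorname{End}}
\nc{\id}{\operatorname{id}}\nc{\wt}{\operatorname{wt}}

\title{Based modules over $\imath$quantum groups of arbitrary finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(\U,\Ui)$ be the quantum symmetric pair attached to any Satake diagram of finite type, with or without black nodes, and with stable parameters. We prove that every irreducible $\Ui$-module occurring in a finite-dimensional $\U$-module is a based module. We also prove that the $\imath$canonical bases of tensor products and of the modified $\imath$quantum group are compatible with an isotypic filtration.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Cells of canonical bases}
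Let $\g$ be a complex simple Lie algebra and $\U$ its quantum group over $\bfK=\C(q)$. Every finite-dimensional irreducible module $V(\lm)$ has a canonical basis \cite{Ka91,L93}. Lusztig showed that the canonical basis of a tensor product respects the filtration by isotypic components, and that the subquotients are sums of modules $V(\lm)$ with their own canonical bases \cite[Chapter 27]{L93}. From this he obtained the refined Peter--Weyl theorem for the modified quantum group \cite[Chapter 29]{L93}.

\subsection*{$\imath$Quantum groups}
Let $\theta$ be an involution of $\g$ and $\frk=\g^\theta$. The $\imath$quantum group $\Ui\subseteq\U$ is a coideal subalgebra deforming $U(\frk)$ \cite{Le99,Ko14}. Bao and Wang \cite{BW18} constructed $\imath$canonical bases of $\U$-modules and of the modified form $\Uidot$, and Watanabe \cite{W23b,W24} proved their stability. These modules are usually reducible over $\Ui$. One wants to know whether the irreducible $\Ui$-modules have such bases, and whether Lusztig's results hold for them.

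Watanabe introduced based $\Ui$-modules and settled this for type AI in \cite{W23a}; he treated quasi-split type AIII with an asymptotic parameter in \cite{W21}. For general type, the known results concern the trivial module \cite{W24} and the one-dimensional modules \cite{M25}. The proofs in \cite{W21,W23a} rest on a highest weight theory with explicit raising and lowering operators. Such a theory is available only for particular diagrams; see \cite{Le19,KS24,SW26}.

\subsection*{Results}
We answer the question for every Satake diagram of $\g$. The parameters of $\Ui$ are those for which stability is known; see Subsection \ref{ss:QSP}.

Let $G$ be the simply connected group of $\g$ and $K=G^\theta$. The irreducible constituents $V^\imath(\nu)$ of the finite-dimensional $\U$-modules turn out to be indexed by the irreducible representations $\nu$ of $K$.

\begin{Thm}[Theorem \ref{t:based}]
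Each $V^\imath(\nu)$ is a based $\Ui$-module in the sense of \cite{W23a}.
\end{Thm}

Let $c(\nu)$ be the eigenvalue on $\nu$ of $C=C_\frk+Z$. Here $C_\frk$ is the Casimir element of $\frk$ for the invariant form of $\g$, and $Z$ is a central element of $\frk$ determined by the parameters. We have $Z=0$ unless $(\g,\frk)$ is Hermitian of non-tube type. For a finite-dimensional $\U$-module $M$, let $M[\geq c]$ be the sum of its $\Ui$-submodules $V^\imath(\nu)$ with $c(\nu)\geq c$. Define $M[c]$ and $M[>c]$ likewise.

\begin{Thm}[Theorems \ref{t:cell} and \ref{t:based}]
Let $M=V(\lm_1)\otimes\cdots\otimes V(\lm_n)$ and $c\in\R$.
\begin{enumerate}
\item $M[\geq c]$ is spanned by a subset of the $\imath$canonical basis of $M$.
\item There is an isomorphism of $\Ui$-modules
$$M[\geq c]/M[>c]\simeq\bigoplus_{c(\nu)=c}V^\imath(\nu)^{\oplus m_\nu}$$
whose matrix in the distinguished bases does not depend on $q$.
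\end{enumerate}
\end{Thm}

The matrix in (2) cannot be required to be a permutation matrix, already for $(\mathfrak{sl}_2,\mathfrak{so}_2)$ \cite[Section 5]{W23a}. Since it is constant, the filtration and its subquotients can be specialized at any $q\in\C^\times$, including all roots of unity.

\begin{Thm}[Theorem \ref{t:PW}]
Let $\Uidot[\geq c]$ be the common annihilator of the $V^\imath(\nu)$ with $c(\nu)<c$. It is spanned by a subset of the $\imath$canonical basis of $\Uidot$, and
$$\Uidot[\geq c]/\Uidot[>c]\simeq\bigoplus_{c(\nu)=c}\End V^\imath(\nu).$$
In particular, all two-sided cells of $\Uidot$ are finite.
\end{Thm}

We use no highest weight theory for $\Ui$. Write $q=e^{\pi i\kappa}$. We introduce a field $\clN$ of functions on the half-plane $\operatorname{Re}\kappa\geq0$ over which $q$ is transcendental. In the $\imath$canonical basis, the subspace $M[\geq c]$ is defined over the algebraic closure of $\C(q)$. Using the cyclotomic Knizhnik--Zamolodchikov (KZ) equations, we show that it is also defined over the algebraic closure of $\clN$. It is therefore defined over $\C$.

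The main external inputs are the stability theorem and the comparison theorem of De Commer, Neshveyev, Tuset and Yamashita \cite{DNTY23}. The latter is an equivalence over formal power series, and our task is to control it on the half-plane. Several ideas have precedents. Normalizing an equivalence by Cartan embeddings and simple root intertwiners goes back to \cite{KL94}, and the part of Lemma \ref{l:rigid} concerning $\U$ is essentially the theorem of \cite{NT11}. Orders given by exponents of KZ equations appear in \cite{GGOR03}, and the relation of Gaudin operators to cells and crystals is studied in \cite{BR17,HKRW20}.

\subsection*{Organization}
Sections \ref{s:QG} and \ref{s:QSP} contain the algebraic preparations, and Section \ref{s:KZ} the analytic ones. In Section \ref{s:triple} we study the comparison functor on invariants of triple tensor products. The main theorems are proved in Section \ref{s:main}.

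\subsection*{Notation}
\begin{itemize}
\item $X\supseteq Q$ are the weight and root lattices, $X^+$ is the set of dominant weights, and $\lm^*=-w_0\lm$. The numbers $\langle h_i,\lm\rangle$, $i\in I$, are the \emph{coordinates} of $\lm$.
\item $\bfL$ is the field of complex Puiseux series in $h$, with $q=e^h$ and $\kappa=h/\pi i$. It is algebraically closed. We extend scalars to $\bfL$ when needed.
\item $\dagger$ conjugates the coefficients of an element of $\bfL$, so $q^\dagger=q$ and $\kappa^\dagger=-\kappa$. Its fixed field is ordered by the sign of the lowest coefficient.
\item $\bfA=\C[q,q\inv]$ and $\hA=\C[q^a\mid a\in\R]$. A \emph{monomial} is a unit of $\hA$.
\item $\bfK_\infty\subseteq\bfK$ is the ring of functions regular at $q=\infty$.
\end{itemize}

\section{Quantum groups}\label{s:QG}
This section fixes conventions, which follow \cite{L93}, and describes a product on invariant functionals.

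\subsection{Tensor products}
A \emph{word} is a sequence $\blm=(\lm_1,\dots,\lm_n)$ in $X^+$. Put $|\blm|=\sum_j\lm_j$ and $V(\blm)=V(\lm_1)\otimes\cdots\otimes V(\lm_n)$, and identify $V(0)$ with $\bfK$. The module $V(\blm)$ has an $\bfA$-form, a bar-involution $\psi$, a crystal lattice $\clL$ at $q=\infty$ and a canonical basis. This basis is almost orthonormal for the product of the contragredient Hermitian forms. In the crystal,
\begin{equation}\label{e:rule}
\vep_i(b_1\otimes b_2)=\vep_i(b_2)+\max(0,\vep_i(b_1)-\varphi_i(b_2)).
\end{equation}
We write $v_{w\lm}\in V(\lm)$ for the extremal canonical basis vectors, and $v_\lm^-=v_{w_0\lm}$.

The \emph{Cartan embedding} $V(\lm+\mu)\to V(\lm)\otimes V(\mu)$ sends $v_{w(\lm+\mu)}$ to $v_{w\lm}\otimes v_{w\mu}$. It is an isometry commuting with $\psi$.

Let $R$ be the braiding. We call $R_{M,N}$ and $R_{N,M}\inv$ the two \emph{crossings} $M\otimes N\to N\otimes M$. They are invertible over $\hA$. We have $R_{M,N}^\dagger=R_{N,M}$ and $\psi R_{M,N}\psi=R_{N,M}\inv$, where $\dagger$ denotes the adjoint. If one of the weight vectors $m,m'$ is a highest or lowest weight vector, then one of the crossings sends $m\otimes m'$ to $q^{\pm(\wt m,\wt m')}m'\otimes m$. When we \emph{move} such a vector past another factor, we always use this crossing.

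Let $T_w=T''_{w,1}$ be Lusztig's braid operator. It preserves $\bfA$-forms, and it sends extremal canonical basis vectors to monomial multiples of such vectors. By \cite[5.3.4]{L93} and induction on the length of $w$,
\begin{equation}\label{e:T}
T_w(m\otimes v_\mu)=T_wm\otimes T_wv_\mu,\qquad T_w(v_\mu^-\otimes m)=T_wv_\mu^-\otimes T_wm.
\end{equation}

\subsection{Invariants of triple tensor products}
Put $\clI(\blm)=\Hom_\U(V(\blm),\bfK)$, with the Hermitian form $(f,f')=f\circ f'^\dagger$. The lattice
$$P=\{(\xi,\lm,\mu)\in X^3\mid \xi+\lm+\mu\in Q\}$$
has coordinates $[\lm,\mu,\beta]\in X\times X\times Q$, where $\beta=\lm+\mu-\xi^*$. We write $\clI[\lm,\mu,\beta]=\clI(\xi,\lm,\mu)$. To $f$ in this space we attach the functional
$$\hat f(u)=f(v_\xi^-\otimes uv_\lm\otimes v_\mu),\qquad u\in\U^-_{-\beta}.$$

\begin{lem}\label{l:basis}
The map $f\mapsto\hat f$ is injective. Its image is spanned by the dual canonical basis elements $b^*$ such that $bv_\lm\neq0$ and $\vep_i(b)\leq\langle h_i,\mu\rangle$ for all $i$. The resulting basis of $\clI[\lm,\mu,\beta]$ is bar-invariant and almost orthonormal, and it is an $\bfA$-basis of the integral functionals.
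\end{lem}

\begin{proof}
The nonzero vectors $v_\xi^-\otimes bv_\lm\otimes v_\mu$ are fixed by $\psi$, so they are canonical basis elements. By \eqref{e:rule}, those satisfying the inequalities correspond exactly to the highest elements of weight $0$ in the crystal. They give a basis of the coinvariants, and all other canonical basis elements vanish there \cite[27.2]{L93}. Modulo $q\inv\clL$ they agree with their orthogonal projections to the invariants.
\end{proof}

For $f\in\clI(\xi,\lm,\mu)$ and $f'\in\clI(\xi',\lm',\mu')$, define $ff'\in\clI(\xi+\xi',\lm+\lm',\mu+\mu')$ as follows. Apply Cartan embeddings to reach the word $(\xi,\xi',\lm,\lm',\mu',\mu)$. Apply the crossing that moves $v_{\xi'}^-$ past $V(\lm)$. Then apply $f'$ to the three adjacent primed factors, and $f$ to the remaining ones. Iterated products are taken from left to right.

Let $y_i$, $y'_i$, $x_i$ be the basis vectors of the lines $\clI[\vpi_i,0,0]$, $\clI[0,\vpi_i,0]$, $\clI[\vpi_i,\vpi_i,\alpha_i]$. We call them the \emph{generators}. Their degrees form a basis of $P$. The formula for $\Delta(F_j)$ gives, up to monomials depending only on the degrees,
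\begin{equation}\label{e:mult}
\widehat{fy_i}=\hat f,\qquad\widehat{fy'_i}=\hat f,\qquad\widehat{fx_i}=\hat f\circ r_i,
\end{equation}
where $r_i$ is the skew derivation ${}_ir$ of \cite[1.2.13]{L93}.

\begin{lem}\label{l:D}
\begin{enumerate}
\item After multiplication by suitable $y_i$ and $y_i'$, every $f\in\clI[\lm,\mu,\beta]$ becomes a linear combination of products of generators.
\item Suppose that all coordinates of $\lm$ and $\mu$ are at least the height of $\beta\neq0$, and put $k=\langle h_i,\mu\rangle$. Then the map
$$D_i:\clI[\lm,\mu-k\vpi_i,\beta]\oplus\clI[\lm-\vpi_i,\mu-\vpi_i,\beta-\alpha_i]\to\clI[\lm,\mu,\beta]$$
given by $(f,f')\mapsto f(y'_i)^k+f'x_i$ is invertible over $\hA$.
\end{enumerate}
\end{lem}

\begin{proof}
The composites of the $r_i$ span the dual of $\U^-_{-\beta}$ \cite[1.2.15]{L93}, so (1) follows from \eqref{e:mult}.

In (2), the first summand consists of the functionals vanishing on $F_i\U^-$. It suffices to show that $r_i$ maps $(F_i\U^-\cap\U^-_\bfA)_{-\beta}$ isomorphically onto $(\U^-_\bfA)_{-\beta+\alpha_i}$. These modules are free of the same rank. Surjectivity follows by descending induction on $n$ from
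$$r_i(F_i^{(n)}u)=q_i^{n-1}F_i^{(n-1)}u+q_i^{2n}F_i^{(n)}r_i(u).\qedhere$$
\end{proof}

\section{Quantum symmetric pairs}\label{s:QSP}
We state the results on $\imath$quantum groups that we need, and then prove a rigidity lemma.

\subsection{$\imath$Quantum groups}\label{ss:QSP}
Let $(I,I_\bullet,\tau)$ be a Satake diagram. Nodes in $I_\bullet$ are black and the others are white. Let $\wb$ be the longest element for $I_\bullet$, so that $\theta=-\wb\tau$ on $X$. Put $X^\imath=X/(1-\theta)X$. Let $\U_\bullet$ be generated by $E_j,F_j,K_j^{\pm1}$ for $j\in I_\bullet$. The right coideal subalgebra $\Ui$ is generated by $\U_\bullet$, the $K_y$ for $\theta$-fixed $y$ in the coroot lattice, and
$$B_i=F_i+\varsigma_iT_{\wb}(E_{\tau(i)})K_i\inv\qquad(i\text{ white}).$$
We take $\varsigma_i\in\pm q^\Z$ as in the stability theorem \cite{W24}. After changing some signs, which does not affect (F3) below, we may assume that they are invariant under the diagram automorphism $-w_0\tau$. We use the following facts.

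\smallskip
\noindent(F1) \cite[Section 4]{BW18} The adjoint of a $\Ui$-linear map between modules $V(\blm)$ is $\Ui$-linear, and these modules are semisimple over $\Ui$. Moreover $V(\lm)=\Ui v_\lm$.

\smallskip
\noindent(F2) \cite[Theorem 5.7]{BW18} Let $\Upsilon$ be the quasi-$K$-matrix, an element of a completion of $\U^+$, and put $\psii=\Upsilon\psi$. For each crystal basis element $b$ of $V(\blm)$, there is a unique $\psii$-invariant $G^\imath(b)\in\clL\cap V(\blm)_\bfA$ with limit $b$. These vectors form the $\imath$canonical basis, which is a basis of the $\Z[q,q\inv]$-form. Put $\bar f=\psii f\psii$. If $f$ is $\Ui$-linear and $g$ is $\U$-linear, then $\bar g=\psi g\psi$ and $\ol{f\otimes g}=\bar f\otimes\bar g$ \cite{Ko20,BWW20}.

\smallskip
\noindent(F3) \cite{W23b,W24} If $\eta\in(1-\theta)X^+$, then $V(\eta)$ contains a $\Ui$-invariant vector congruent to $v_\eta$ modulo $q\inv\clL$. The maps $\Uidot\to V(\lm)\otimes V(\mu)$, $x\mapsto x(v_{\wb\lm}\otimes v_\mu)$, send $\imath$canonical basis elements to $\imath$canonical basis elements or to $0$, and their kernels are spanned by basis elements.

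\smallskip
\noindent(F4) \cite{BK19}, \cite[Sections 4.5 and 5]{BW18} Put $\lm^\theta=(\tau\lm)^*$. The inverse of the universal $K$-matrix gives an isomorphism of $\Ui$-modules
$$\mathcal K_\lm:V(\lm)\to V(\lm^\theta),\qquad v_\lm\mapsto v_{\theta\lm},$$
which is invertible over $\Z[q,q\inv]$. By (F1), it is determined by the image of $v_\lm$.

\smallskip
We note three consequences. First, the forms of $\Upsilon$ and of the quasi-$R$-matrix give
\begin{equation}\label{e:psi}
\psii(m\otimes v_\lm)=\psii(m)\otimes v_\lm.
\end{equation}
Second, the characters of $Q/(1-\theta)Q$ act on $\U$, commute with $\psi$ and rescale the generators of $\Ui$. By uniqueness they fix $\Upsilon$. Hence
\begin{equation}\label{e:hom}
\text{the weights occurring in }G^\imath(b)\text{ lie in }\wt(b)+(1-\theta)Q.
\end{equation}
Third, a nonzero $\Ui$-invariant functional $f_\eta$ on $V(\eta)$ does not vanish on $v_\eta$, so it is unique up to a scalar. By specialization and the Cartan--Helgason theorem, it can exist only if $\eta\in(1-\theta)X$. Thus all $\Ui$-invariants have $X^\imath$-weight $0$.

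\subsection{Rigidity}
Let $\clC\subseteq\clC^\imath$ be the categories whose objects are the $V(\blm)$ and whose morphisms are the $\U$-linear, respectively $\Ui$-linear, maps over $\bfL$. Put $\clJ(\blm)=\Hom_{\Ui}(V(\blm),\bfL)$. It is the orthogonal sum of its \emph{components} $f_\eta\circ\Hom_\U(V(\blm),V(\eta))$.

\begin{lem}\label{l:rigid}
Let $\alpha$ be an $\bfL$-linear automorphism of $\clC^\imath$ that fixes the objects, preserves $\clC$, respects the tensor product $\clC^\imath\times\clC\to\clC^\imath$, and fixes the crossings and Cartan embeddings. Then there is a character $a:X\to\bfL^\times$ such that $\alpha$ acts on each component of $\clJ(\blm)$ by $a(|\blm|)$ times a root of unity. If all these scalars are positive, they equal $a(|\blm|)$ for a positive character $a$.
\end{lem}

\begin{proof}
The map $\alpha$ respects products and rescales the generators. By Lemma \ref{l:D}(1), it acts on $\clI(\xi,\lm,\mu)$ through a character of $P$. This character is invariant under permutations because $\alpha$ fixes crossings. Comparing $(\delta,0,-\delta)$ with $(0,\delta,-\delta)$, we see that a symmetric character of $P$ factors through the sum map $P\to Q$. Extend it to a character $a$ of $X$.

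After rescaling each $V(\lm)$ by means of $a(\lm)$, we may assume that $\alpha$ fixes all triple invariants. It then fixes evaluations, hence coevaluations, hence all of $\Hom_\U(V(\lm)\otimes V(\mu),V(\eta))$, and so all of $\clC$.

Write $\alpha(f_\eta)=t_\eta f_\eta$. Consideration of $f_\eta\otimes f_{\eta'}$ and its classical limit gives $t_{\eta''}=t_\eta t_{\eta'}$ whenever the $\eta''$-component of $\C[G/K]$ occurs in the product of the $\eta$- and $\eta'$-components. (Every spherical $\eta$ has an $f_\eta$; see \cite{W24}.) Thus $t$ is a $G$-equivariant automorphism of $G/K$. The group $N_G(K)/K$ of such automorphisms is finite, so each $t_\eta$ is a root of unity. For the last assertion, replace $a$ by $(a^\dagger a)^{1/2}$.
\end{proof}

\begin{cor}\label{c:bar}
There is a character $a$ of $X$ such that $\ol{(f,f')}=a(|\blm|)(\bar f,\bar f')$ for all $f,f'\in\clJ(\blm)$ defined over $\bfK$.
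\end{cor}

\begin{proof}
Apply Lemma \ref{l:rigid} to the $\bfL$-linear extension of the square of $f\mapsto\bar f^\dagger$. The scalars are positive because the forms are positive definite at $q=1$.
\end{proof}

\section{KZ equations}\label{s:KZ}
In this section, we introduce the field $\clN$ and the comparison functor.

\subsection{Functions on a half-plane}
By the \emph{axis} we mean the imaginary $\kappa$-axis. Along it, $q$ runs through the positive reals and $\dagger$ is complex conjugation. A function is called \emph{bounded} if it is bounded on the axis for large $|\kappa|$.

Let $\clO$ be the ring of functions that are holomorphic in a neighbourhood of $\{\operatorname{Re}\kappa\geq0\}$ and are $O(e^{k|\kappa|})$ on this half-plane for some $k$. Taylor expansion at $0$ embeds $\clO$ in $\bfL$, and $\hA\subseteq\clO$. Let $\Ob$ be the subring of bounded functions. Define
$$\clN=\operatorname{Frac}\Ob,\qquad\clE=(\Ob\setminus\{0\})\inv\clO,\qquad\clU=q^\R\clN^\times\subseteq\clE^\times.$$
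Let $\bfF$ and $\ol\bfK$ be the algebraic closures of $\clN$ and $\bfK$ in $\bfL$.

\begin{lem}\label{l:Carlson}
\begin{enumerate}
\item $\bfF\cap\ol\bfK=\C$.
\item Let $f\in\clE$, $u\in\clN^\times$ and $m\geq1$. If $|u|^{1/m}|f|$ is bounded, then $f\in\clN$. In particular, the bounded elements of $\clE$ lie in $\clN$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), we must show that $q$ is transcendental over $\clN$. Suppose that $\sum_{j=0}^na_jq^j=0$ with $a_j\in\Ob$. Then $a_n=O(q\inv)$ as $q\to\infty$ along the axis. So $q^{1/2}a_n\in\clO$ decays exponentially at both ends of the axis. By Carlson's theorem \cite[5.8]{T39}, an element of $\clO$ with this property is zero. Hence $a_n=0$.

For (2), write $u=b_1/b_2$ and $f=g/b$ with $b,b_1,b_2\in\Ob$ and $g\in\clO$. Then $|b_1g|^m=|b_1|^{m-1}|b_2||b|^m\cdot|u||f|^m$ is bounded, so $b_1g\in\Ob$.
\end{proof}

\subsection{Regular singular points}
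Let $E$ be a finite-dimensional Hermitian space. Consider the equation
\begin{equation}\label{e:ODE}
Y'(t)=\kappa\bigl(S/t+H(t)\bigr)Y(t),\qquad0<t\leq t_0,
\end{equation}
where $S$ and $H(t)$ are Hermitian and independent of $\kappa$, and $H$ is real analytic on $[0,t_0]$. Let $Y$ be the value at $t_0$ of the solution $(1+O(t))t^{\kappa S}$, expanded in $\kappa$. We call $Y$ the \emph{regularized holonomy}. It satisfies $Y^\dagger Y=1$.

Let $E_c$ be the eigenspaces of $S$, and put $F_{\geq c}=Y(E_{\geq c}\otimes\bfL)$ and $F_{>c}=Y(E_{>c}\otimes\bfL)$.

\begin{lem}\label{l:ODE}
\begin{enumerate}
\item The restriction of $Y$ to the highest eigenspace of $S$ has entries in $\Ob$. So does $Y\inv$ followed by the projection to the lowest eigenspace.
\item The subspaces $F_{\geq c}$ and the induced isomorphisms $E_c\otimes\bfL\to F_{\geq c}/F_{>c}$ are defined over $\clN$.
\end{enumerate}
\end{lem}

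\begin{proof}
Let $c$ be the highest eigenvalue, let $y_0\in E_c$, and write $H=\sum_jH_jt^j$. The solution with leading term $t^{\kappa c}y_0$ is $t^{\kappa c}\sum_ny_nt^n$, where
$$y_n=\bigl(n+\kappa(c-S)\bigr)\inv\kappa\sum_{j<n}H_jy_{n-1-j}.$$
For $\operatorname{Re}\kappa\geq0$, the inverse has norm at most $1/n$. So, for small $t$, the series is majorized by $\|y_0\|\exp\bigl(|\kappa|\sum_j\|H_j\|t^{j+1}/(j+1)\bigr)$. The only possible poles in $\kappa$ are negative real. Gronwall's inequality extends the exponential bound up to $t_0$. On the axis, the solution has constant norm $\|y_0\|$. This proves the first half of (1). The second half is the same statement for the dual equation.

Put $d=\dim E_{>c}$. The highest eigenspaces of $\bigwedge^dE$ and $\bigwedge^{d+1}E$ are $\bigwedge^dE_{>c}$ and $\bigwedge^dE_{>c}\wedge E_c$. By (1), $F_{>c}$ has a Pl\"ucker vector $p$ such that $p$ and all $p\wedge Ye$, $e\in E_c$, have entries in $\Ob$. This proves (2).
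\end{proof}

By the same estimate, the holonomy of a connection $d-\kappa\omega$ along a compact path avoiding its singularities has entries in $\clO$.

\subsection{The comparison functor}
Let $V_1(\blm)$ be the classical limit of $V(\blm)$, with its Hermitian form. Let $\Omega\in\g\otimes\g$ be the Casimir tensor and $\Omega^\theta=(1\otimes\theta)\Omega$. For $C=C_\frk+Z$ with $Z$ central in $\frk$, put
\begin{align*}
\omega_0&=\sum_{i<j}\Omega_{ij}\,d\log(z_j-z_i),\\
\omega&=\omega_0+\sum_{i<j}\Omega^\theta_{ij}\,d\log(z_j+z_i)+\sum_iC_i\,d\log z_i.
\end{align*}
The Drinfeld category and its cyclotomic module category \cite{D90,E07} are defined by the equations $dF=\kappa\omega_0F$ and $dF=\kappa\omega F$. A tensor product is the space of solutions on the chamber $0<z_1<\dots<z_n$. Each bracketing corresponds to an asymptotic zone, and the associators are the transition matrices between zones.

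Let $m_\lm:V_1(\lm)\to V_1(\lm^\theta)$ be an isomorphism with $m_\lm x=\theta(x)m_\lm$ for all $x\in\g$.

\begin{theo}[\cite{D90}, {\cite[Section 5]{DNTY23}}]\label{t:DNTY}
There is a braided tensor equivalence from $\clC$ to the Drinfeld category. It extends to an equivalence of module categories from $\clC^\imath$ to the cyclotomic module category on the objects $V_1(\blm)$, whose morphisms are the $\frk$-linear maps. The equivalence reduces to the identity at $h=0$, and it sends $\mathcal K_\lm$ to
$$\epsilon(\lm)\,m_\lm\exp(\pm\pi i\kappa C),\qquad\epsilon(\lm)\in\bfL^\times,$$
with a sign independent of $\lm$.

Here $Z=0$ if $(\g,\frk)$ is not Hermitian. Otherwise $\kappa Z=yZ_0$ for some $y\in\R[[h]]$, where $Z_0$ is central in $\frk$ and acts on $\g=\frp^-\oplus\frk\oplus\frp^+$ by $-i,0,i$.
\end{theo}

The cited theorem applies because an element of the adjoint torus conjugates $\Ui$ to one of the $*$-coideals of \cite{DNTY23}. The assertion about $\mathcal K_\lm$ is their comparison of ribbon twist-braids, evaluated on the trivial $\Ui$-module.

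\begin{lem}
The element $Z$ is Hermitian and independent of $h$. It is zero in tube type.
\end{lem}

\begin{proof}
Assume that $(\g,\frk)$ is Hermitian, and let $V(\lm)$ be the adjoint module. The eigenvalues of $\mathcal K_\lm^2$ on the summands corresponding to $\C Z_0$ and $\frp^\pm$ have the form $t$ and $tq^ae^{\pm2\pi y}$, up to the sign of $y$.

In tube type, consider the character of $Q$ that is $-1$ on the simple root with long restricted root and $1$ on the other simple roots. It normalizes $\Ui$ and exchanges $\frp^+$ and $\frp^-$. By the uniqueness in (F4), it commutes with $\mathcal K_\lm^2$. Hence $y=0$.

In non-tube type, some $\theta$-fixed element of the coroot lattice has nonzero trace on $\frp^+$, the opposite trace on $\frp^-$, and trace zero on the summands of $\frk$. So the summand corresponding to $\frp^+$ is defined over $\Q(q)$, as is the trivial summand. Their eigenvalues are then units of $\Z[q,q\inv]$, by (F4). Hence $y\in h\R$ and $Z\in i\R Z_0$.
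\end{proof}

From now on, we identify a solution with its value at the base point $(1,2,\dots,n)$. A $\Ui$-linear map $f$ then gives a matrix $\phi(f)$ between the spaces $V_1(\blm)\otimes\bfL$. Using $\omega_0$, a $\U$-linear map $g$ also gives a matrix $\phi_0(g)$. By the definition of the two categories, the following rules hold.

\smallskip
\noindent(R1) A crossing of adjacent factors is sent to the holonomy along a half-turn of the two points, followed by the flip.

\smallskip
\noindent(R2) If $g$ is $\U$-linear, then $\phi(\id\otimes g\otimes\id)=Y_2(\id\otimes\phi_0(g)\otimes\id)Y_1\inv$. Here $Y_1$ and $Y_2$ are regularized holonomies along real paths that start at the collision of the points on which $g$ acts. The residue is the sum of the $\Omega_{ij}$ over these points. The same rule holds for $\phi_0$.

\smallskip
\noindent(R3) If $f$ is $\Ui$-linear, then $\phi(f\otimes\id)=Y_2(\phi(f)\otimes\id)Y_1\inv$. Now the points on which $f$ acts tend to $0$ together, and the residue is the diagonal action of $C$ on these factors. In particular, $\epsilon(\lm)\inv\phi(\mathcal K_\lm\otimes\id)$ is the holonomy along a half-circle from $z_1$ to $-z_1$, followed by $m_\lm\otimes\id$.

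\smallskip
Along real paths, the equations have the form \eqref{e:ODE}.

We are free to rescale the identification of each $V(\lm)$ with its classical counterpart. The images of the Cartan embeddings differ from the classical ones by a symmetric $2$-cocycle on the free commutative monoid $X^+$. Such a cocycle is a coboundary, so we may assume that Cartan embeddings correspond. It remains possible to rescale by a character of $X$.

\begin{prop}\label{p:phi}
The following hold for $\phi$, and also for $\phi_0$ where they make sense.
\begin{enumerate}
\item Crossings and Cartan embeddings, tensored with identity maps, are sent to matrices over $\clO$. So is $\epsilon(\lm)\inv\mathcal K_\lm\otimes\id$.
\item For $g\in\clI(\blm)$, the matrix $\phi(\id\otimes g\otimes\id)$ is a linear function of $\phi_0(g)$ with coefficients in $\clO$.
\item There is a character $n_0$ of $X$ such that $\phi(f)\phi(f')^\dagger=n_0(|\blm|)(f,f')$ for $f,f'\in\clJ(\blm)$.
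\end{enumerate}
\end{prop}

\begin{proof}
The Cartan component is the highest eigenspace of $\Omega$. The $\g$-invariants, if nonzero, form the lowest eigenspace of $\sum\Omega_{ij}$. So (1) and (2) follow from (R1)--(R3) and Lemma \ref{l:ODE}(1).

The associators are unitary for $\dagger$. Hence the adjoint of matrices respects tensor products in the KZ categories. It sends $R_{M,N}$ to $R_{N,M}$, and a Cartan embedding to its left inverse. Its composite with the adjoint on $\clC^\imath$ therefore satisfies the hypotheses of Lemma \ref{l:rigid}. Both forms are positive definite, so (3) follows.
\end{proof}

\section{Triple tensor products}\label{s:triple}
We show here that $\phi_0$ is defined over $\clN$ on triple invariants. We use the bases of Lemma \ref{l:basis} on the quantum side, and constant orthonormal bases on the classical side.

\subsection{Normalization}
\begin{prop}\label{p:triple}
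After rescaling by a character of $X$, the matrix of $\phi_0$ on each $\clI(\xi,\lm,\mu)$ is a power of $q$ times an invertible matrix over $\clN$.
\end{prop}

\begin{proof}
Define a character $s:P\to\bfL^\times$ by requiring that $\tilde\phi=s\inv\phi_0$ send each generator to a constant unit vector. Define a character $g$ of $P$ whose value on the degree of a generator $x$ is $(x,x)$. Let $\Gamma$ be the Gram matrix of our basis of $\clI(\xi,\lm,\mu)$.

By Proposition \ref{p:phi}(3), the image of this basis under $\tilde\phi$ has Gram matrix $\Gamma/g$. This matrix tends to $1$ as $q\to\infty$. It is bar-invariant by Corollary \ref{c:bar}, so it also tends to $1$ as $q\to0$. Thus
\begin{equation}\label{e:unit}
\tilde\phi^\dagger\tilde\phi\text{ is rational in }q\text{ and tends to }1\text{ at both ends of the axis.}
\end{equation}
By Proposition \ref{p:phi}(1) and (2), $\tilde\phi$ transforms multiplication by a generator into a matrix over $\clO$.

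First, we show that $\tilde\phi$ is invertible over $\clN$ on $\clI[\lm,\mu,\beta]$ when all coordinates of $\lm$ and $\mu$ are at least the height of $\beta$. We use induction on the height. For $\beta=0$, the space is spanned by a product of generators, so $\tilde\phi\in\Ob$ by \eqref{e:unit}.

Let $\beta\neq0$, and let $D_i'$ be the transform under $\tilde\phi$ of the map $D_i$ of Lemma \ref{l:D}. It has entries in $\clO$. Since $\det D_i$ is a monomial, \eqref{e:unit} shows that $\det D_i'$ is a monomial times a nonzero element of $\Ob$. So $D'_i$ is invertible over $\clE$. Hence, for each constant vector $e$,
$$\tilde\phi\inv(e)=f(y_i')^k+f'x_i,$$
where $\tilde\phi(f')$ has entries in $\clE$. By induction, $f'$ has coordinates in $\clE$, and so does $f'x_i$. The first term has $b^*$-coordinate zero whenever $\vep_i(b)>0$. Every $b$ of weight $-\beta$ satisfies $\vep_i(b)>0$ for some $i$. Therefore $\tilde\phi\inv$ has entries in $\clE$. These entries are bounded by \eqref{e:unit}, so they lie in $\clN$.

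Next, any $\clI[\lm,\mu,\beta]$ embeds in a space of the above kind through multiplication by the $y_i$ and $y_i'$. After division by a monomial, this embedding is an inclusion of bases, by \eqref{e:mult}. Its transform is then an injective matrix over $\Ob$, by \eqref{e:unit}. So $\tilde\phi$ is invertible over $\clN$ for all triples.

Finally, consider the line spanned by a generator and a crossing of two of its factors. The crossing acts by a monomial on the quantum side. It acts by an element of $\clU$ on the classical side, where the KZ equation is scalar. Hence $s$ is invariant under permutations modulo $\clU$. As in Lemma \ref{l:rigid}, it agrees modulo $\clU$ with a character of $X$ evaluated at $\xi+\lm+\mu$. Rescaling removes this character.
\end{proof}

We keep this normalization from now on.

\subsection{Consequences}
\begin{cor}\label{c:eps}
The map $\lm\mapsto\epsilon(\lm)$ induces a homomorphism $X/Q\to\bfL^\times/\clU$.
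\end{cor}

\begin{proof}
Suppose that $\clI(\xi,\lm,\mu)$ is one-dimensional. The half-turn of all three points about the origin is homotopic to a composite of the paths in (R1) and (R3), in which each point passes the origin once. So there is a composite of crossings and of $\mathcal K_\xi,\mathcal K_\lm,\mathcal K_\mu$,
$$\Xi:V(\xi,\lm,\mu)\to V(\xi^\theta,\lm^\theta,\mu^\theta),$$
such that $\phi(\Xi)=\epsilon(\xi)\epsilon(\lm)\epsilon(\mu)\,(m_\xi\otimes m_\lm\otimes m_\mu)\,q^{\pm C}$, where $C$ acts diagonally.

On the classical side, composition with $\Xi$ therefore sends $\g$-invariant functionals to $\g$-invariant functionals, and it acts by a constant times $\epsilon(\xi)\epsilon(\lm)\epsilon(\mu)$. On the quantum side it acts by a monomial, because $\Xi$ is invertible over $\hA$. By Proposition \ref{p:triple}, $\epsilon(\xi)\epsilon(\lm)\epsilon(\mu)\in\clU$. Now apply this to the degrees $[\lm,\mu,0]$ and $[\vpi_i,\vpi_i,\alpha_i]$.
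\end{proof}

\begin{cor}\label{c:norm}
For each word $\blm$, there are $u\in\clU$ and $m\geq1$ with the following property. If $f\in\clJ(\blm)$ is bar-invariant and $(f,f)\in1+q\inv\bfK_\infty$, then
$$\bigl(\phi(f)\phi(f)^\dagger\bigr)^m=u^\dagger u\,r$$
for some $r\in\bfK$ that is regular at $0$ and $\infty$.
\end{cor}

\begin{proof}
The sums $|\blm_k|$ attached to the generators $g_k\in\clI(\blm_k)$ span $Q$. Write $m|\blm|=\sum_ke_k|\blm_k|$ with $m\geq1$ and $e_k\in\Z$. The function $r=(f,f)^m\prod_k(g_k,g_k)^{-e_k}$ equals $1$ at $\infty$, and it is bar-invariant by Corollary \ref{c:bar}. Put $u=\prod_k\phi_0(g_k)^{e_k}$, which lies in $\clU$. The identity follows from Proposition \ref{p:phi}(3).
\end{proof}

\section{Based $\Ui$-modules}\label{s:main}
Fix $M=V(\lm_1,\dots,\lm_n)$ and $\zeta\in X^\imath$ with $M_\zeta\neq0$. In this section, we realize $M_\zeta$ inside a space of $\Ui$-invariants, study $\phi$ there, and deduce the main theorems. Two auxiliary tensor factors are used, so that black nodes can be treated along with white ones.

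\subsection{Weight spaces as invariants}
Choose $\gamma_0\in X$ in the class $\zeta$, and a weight $\delta_\gamma\in X^+$ for each weight $\gamma$ of $M_\zeta$, such that
$$\gamma=\gamma_0-(1-\theta)\delta_\gamma,\qquad\delta_\gamma-\delta_{\gamma'}\in Q\ \text{ if }\ \gamma-\gamma'\in(1-\theta)Q.$$
Dominance can be achieved by adding the same large weight to every $\delta_\gamma$ and adjusting $\gamma_0$. Take $\Lm\in X^+$ with large black coordinates and with white coordinates that are much larger still. Put $\Lm'=\tau\Lm-\wb\gamma_0\in X^+$. Then
\begin{equation}\label{e:wt}
\gamma+\Lm+\wb\Lm'=(1-\theta)(\Lm-\delta_\gamma)\in(1-\theta)X^+.
\end{equation}

Put $N=V(\Lm)\otimes V(\Lm')$, $x=v_\Lm\otimes v_{\wb\Lm'}$ and $N_0=\U x$. The space $\U_\bullet x$ is the sum of the weight spaces of $N$ with weights in $\Lm+\Lm'-\sum_{j\in I_\bullet}\Z\alpha_j$. So $N_0$ is the sum of the components of $N$ with highest weight in this set.

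On a component of highest weight $\eta=\Lm+\Lm'-\beta$, the Casimir eigenvalue is smaller than on the Cartan component by $(\beta,\Lm+\Lm'+\eta+2\rho)$. On $N_0$, this number is bounded in terms of the black coordinates. On the other components, it is at least the smallest white coordinate of $\Lm+\Lm'$. Hence
\begin{equation}\label{e:step}
N_0\text{ corresponds to the sum of the eigenspaces of }\Omega\text{ above some bound.}
\end{equation}

Let $p$ be the orthogonal projection of $M\otimes N$ onto its $\Ui$-invariants, and put $H=p(M\otimes N_0)$. Define $j:M\to H$ by $j(m)=p(m\otimes x)$.

\begin{lem}\label{l:j}
The map $j$ vanishes on $M_{\zeta'}$ for $\zeta'\neq\zeta$, and it maps $M_\zeta$ isomorphically onto $H$. Up to a common monomial, the vectors $j(G^\imath(b))$ with $G^\imath(b)\in M_\zeta$ are $\psii$-invariant and almost orthonormal.
\end{lem}

\begin{proof}
The vanishing holds because invariants have $X^\imath$-weight $0$.

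Under $\U_\bullet$, the space $M\otimes x$ generates $M\otimes\U_\bullet x$. For white $i$, the element $\Delta(B_i)-1\otimes F_i$ lies in $\U\otimes\U^0\U^+$. By induction on the number of white simple roots in $\Lm+\Lm'-\mu$, the $\Ui$-module generated by $M\otimes x$ contains $M\otimes(N_0)_\mu$ for every $\mu$. So $j$ is surjective.

Let $G^\imath(b)\in M_\zeta$, and put $\gamma=\wt b$ and $y=G^\imath(b)\otimes v_\Lm$. The vector $y$ is $\psii$-invariant by \eqref{e:psi}. By \eqref{e:wt}, its $\U_\bullet$-weight is the restriction of $-\wb\Lm'$. Let $y^+$ be its projection to the $\U_\bullet$-isotypic component with this highest weight. Only this component pairs with $\U_\bullet v_{\Lm'}$ to give invariants, so
$$j(G^\imath(b))=p(y^+\otimes v_{\wb\Lm'}).$$
The vector $y^+$ is $\psii$-invariant and $\U_\bullet$-highest. Since $\Lm$ is large, $b\otimes b_\Lm$ is $\U_\bullet$-highest by \eqref{e:rule}, so it is the limit of $y^+$ at $q=\infty$.

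Apply to $y^+$ the usual product of divided powers of the $F_k$, $k\in I_\bullet$, to obtain a $\U_\bullet$-lowest vector $y^-$. It is $\psii$-invariant, and its limit is the lowest element $b^-$ of the $\U_\bullet$-component of $b\otimes b_\Lm$. We have $pT_{\wb}=p$. So \eqref{e:T} shows that $j(G^\imath(b))$ equals $p(y^-\otimes v_{\Lm'})$ times a monomial independent of $b$. The vector $p(y^-\otimes v_{\Lm'})$ is $\psii$-invariant by \eqref{e:psi}.

For black $k$, we have $\vep_k(b^-)=\langle h_k,\Lm'\rangle$. For white $i$, the number $\vep_i(b^-)$ is at most the coefficient of $\alpha_i$ in $\lm_1+\dots+\lm_n-\gamma$, which is less than $\langle h_i,\Lm'\rangle$. Hence $b^-\otimes b_{\Lm'}$ is a highest element of the crystal of $M\otimes N$. Its weight is \eqref{e:wt}, because $\wb$ fixes $(1-\theta)X$. By (F3), it is the limit of an invariant vector. So it is also the limit of $p(y^-\otimes v_{\Lm'})$. Distinct $b$ give distinct $b^-$, which proves almost orthonormality and injectivity.
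\end{proof}

The map $j$ commutes with $\Ui$-linear maps in the variable $M$, and the same $\Lm$, $\Lm'$ can be used for finitely many modules. By the description of $\ker j$, all morphisms of $\clC^\imath$ preserve $X^\imath$-weights.

\subsection{Invariant functionals}
\begin{prop}\label{p:ell}
Let $\gamma$ be a weight of $M_\zeta$, and let $e$ be an integral functional on $M$ supported on the weight space $M_\gamma$. There is a $\Ui$-invariant functional $\ell$ on $M\otimes N$ such that $\ell(m\otimes x)=e(m)$ for all $m\in M$, and such that $\epsilon(\Lm-\delta_\gamma)\inv\phi(\ell)$ has entries in $\clE$.
\end{prop}

\begin{proof}
Put $\delta=\delta_\gamma$ and
$$\Lm_1=\Lm-\delta,\qquad\eta=(1-\theta)\delta,\qquad\xi=\tau\Lm_1-\eta,\qquad\xi'=\Lm'-\tau\delta.$$
The weights $\Lm_1$, $\xi$, $\xi'$ are large, and $\xi-\xi'=\wb\gamma$. The crystal element $b_{\wb\delta}\otimes b_{\tau\delta}$ is highest of weight $\eta=\wb\eta$, so $\eta$ is dominant. Lemma \ref{l:basis} provides a basis vector $g\in\clI(\eta^*,\delta,\tau\delta)$ with value $1$ on $v^-_{\eta^*}\otimes v_{\wb\delta}\otimes v_{\tau\delta}$. By \eqref{e:T} and $gT_{\wb}=g$, its value on $v^-_{\eta^*}\otimes v_\delta\otimes v_{\wb\tau\delta}$ is a monomial.

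We apply a sequence of morphisms of $\clC^\imath$ to $m\otimes x$, where $m\in M_\gamma$. We omit monomials independent of $m$.
\begin{enumerate}
\item Two Cartan embeddings give $m\otimes v_{\Lm_1}\otimes v_\delta\otimes v_{\wb\tau\delta}\otimes v_{\wb\xi'}$.
\item Move $v_{\Lm_1}$ to the front, and apply $\mathcal K_{\Lm_1}$ followed by a Cartan embedding. The first factor becomes $v_{-\wb\xi}\otimes v^-_{\eta^*}\in V(\xi^*)\otimes V(\eta^*)$.
\item Move $v^-_{\eta^*}$ past $m$, and apply $g$. This leaves
$$v_{-\wb\xi}\otimes m\otimes v_{\wb\xi'}=T_{\wb}\bigl(v^-_{\xi^*}\otimes T_{\wb}\inv m\otimes v_{\xi'}\bigr).$$
\end{enumerate}
It remains to apply a $\U$-invariant functional $g'$ such that $g'(v^-_{\xi^*}\otimes m'\otimes v_{\xi'})=e(T_{\wb}m')$ for all $m'\in M_{\wb\gamma}$.

The functional $eT_{\wb}$ is integral. By linearity, it suffices to construct $g'$ when $eT_{\wb}$ is a product $e_1\otimes\cdots\otimes e_n$ of integral functionals on weight spaces $V(\lm_k)_{\gamma_k}$. Write $\xi=\sum_k\xi_k$ and $\xi'=\sum_k\xi'_k$ with large $\xi_k,\xi_k'$ such that $\xi_k-\xi'_k=\gamma_k$. Split the two outer factors by Cartan embeddings, and move $v^-_{\xi_k^*}$ and $v_{\xi'_k}$ to the two sides of $V(\lm_k)$. Then apply the integral elements of $\clI(\xi_k^*,\lm_k,\xi_k')$ that correspond to the $e_k$ under Lemma \ref{l:basis}. This gives $g'$, up to a monomial.

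The composite $\ell$ vanishes on $M_{\gamma'}\otimes x$ for $\gamma'\neq\gamma$, since the same steps lead to a vector of nonzero weight. The assertion about $\phi(\ell)$ follows from Proposition \ref{p:phi}(1), (2) and Proposition \ref{p:triple}.
\end{proof}

Let $\Pi$ be the orthogonal projection of $M\otimes N$ onto $M\otimes N_0$, and let $F$ be the image of $\phi(\Pi)$. By \eqref{e:step}, (R2) and Lemma \ref{l:ODE}(2), $F$ is defined over $\clN$. We identify $H^*$ with the space of invariant functionals $f$ such that $f=f\Pi$. Let $\{f_b\}$ be the basis dual to $\{j(G^\imath(b))\}$.

\begin{prop}\label{p:F}
There is $t\in\bfL^\times$ such that all the functionals $t\,\phi(f_b)|_F$ are defined over $\bfF$.
\end{prop}

\begin{proof}
The coordinate functional $G^\imath(b)^*$ on $M$ is integral. By \eqref{e:hom}, it is supported on a single coset of $(1-\theta)Q$. On this coset, $\epsilon(\Lm-\delta_\gamma)$ is constant modulo $\clU$, by Corollary \ref{c:eps} and the choice of the $\delta_\gamma$. So Proposition \ref{p:ell} gives $\ell_b$ with
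$$f_b=\ell_b\Pi,\qquad\phi(\ell_b)=\epsilon_b\sigma_b,$$
where $\sigma_b$ has entries in $\clE$ and some power of $\epsilon_b$ lies in $\clU$.

By Lemma \ref{l:j}, a common monomial multiple of the basis $\{f_b\}$ is bar-invariant and almost orthonormal. By Corollary \ref{c:norm}, there is $t\in\bfL^\times$, independent of $b$ and with a power in $\clU$, such that a power of $t^\dagger t\,\phi(f_b)\phi(f_b)^\dagger$ is a rational function regular at $0$ and $\infty$.

Put $w_b=t\epsilon_b$. After moving a power of $q$ from $\epsilon_b$ to $\sigma_b$, we may assume that a power of $w_b$ lies in $\clN^\times$. Then $w_b\in\bfF$, and $|w_b|$ is a well-defined function on the axis. Along the axis, $\phi(\Pi)$ is a real analytic family of orthogonal projections. By analytic continuation from $\kappa=0$, the function $|w_b|\cdot\|\sigma_b\phi(\Pi)\|$ is bounded.

Choose a basis of $F$ consisting of vectors $v$ with entries in $\Ob$. Then $\sigma_b(v)=\sigma_b\phi(\Pi)(v)$ lies in $\clE$, and $|w_b||\sigma_b(v)|$ is bounded. By Lemma \ref{l:Carlson}(2), $\sigma_b(v)\in\clN$. Hence $t\phi(f_b)(v)=w_b\sigma_b(v)\in\bfF$.
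\end{proof}

\subsection{Cellularity}
By Theorem \ref{t:DNTY}, the irreducible constituents over $\bfL$ of the modules $V(\blm)$ correspond bijectively to the irreducible representations $\nu$ of $K$, with the classical multiplicities. This defines $V^\imath(\nu)$ and $M[\geq c]$, for the moment over $\bfL$. We call a vector or a matrix \emph{constant} if its coordinates in the $\imath$canonical basis are complex numbers.

\begin{theo}\label{t:cell}
Let $M=V(\lm_1,\dots,\lm_n)$ and $c\in\R$.
\begin{enumerate}
\item $M[\geq c]$ is spanned by a subset of the $\imath$canonical basis.
\item $\End_{\Ui}(M[\geq c]/M[>c])$ is spanned by constant matrices.
\end{enumerate}
\end{theo}

\begin{proof}
Fix $\zeta$. Let $F'_{\geq c}$ be the filtration of Lemma \ref{l:ODE} for the limit in which $z_1,\dots,z_n$ tend to $0$ together. It is defined over $\clN$. By (R3), it corresponds under $\phi$ to the filtration $M[\geq c]\otimes N$. The projections onto $M[\geq c]\otimes N$ and $M\otimes N_0$ commute, so $F\cap F'_{\geq c}$ corresponds to $M[\geq c]\otimes N_0$.

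Thus $f\in H^*$ vanishes on $j(M[\geq c])$ if and only if $\phi(f)$ vanishes on $F\cap F'_{\geq c}$. By Proposition \ref{p:F}, the subspace $M[\geq c]\cap M_\zeta$ is defined over $\bfF$ in the $\imath$canonical basis. It is also defined over $\ol\bfK$, since $M[\geq c]$ is a sum of isotypic components. By Lemma \ref{l:Carlson}(1), its basis in reduced echelon form is constant. Hence $M[\geq c]$ is spanned by constant vectors.

The algebra $\End_{\Ui}(M)$ is spanned over $\bfL$ by elements $e$ for which $\phi(e)$ is a $\frk$-linear map independent of $\kappa$. By (R3) and Lemma \ref{l:ODE}(2), the action of $\phi(e\otimes\id)$ on $F'_{\geq c}/F'_{>c}$ is defined over $\clN$. It preserves the image of $F\cap F'_{\geq c}$. By Proposition \ref{p:F}, applied for each $\zeta$, the element $e$ acts on $M[\geq c]/M[>c]$ by a matrix over $\bfF$. So the algebra in (2) is defined over $\bfF$. It is also defined over $\bfK$, and hence over $\C$. This proves (2).

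To finish (1), we show that the limit of $M[\geq c]$ at $q=\infty$ is spanned by crystal basis elements. The crystal basis is compatible with a decomposition of $M$ into irreducible $\U$-modules, so we may assume $M=V(\lm)$.

By Theorem \ref{t:DNTY}, one of the operators $(\mathcal K_{\lm^\theta}\mathcal K_\lm)^{\pm1}$ acts on each $M[c]$ by $tq^{2c}$, with $t$ independent of $c$. Call this operator $T$. It is invertible over $\Z[q,q\inv]$. Taking determinants, we get $t=t_0q^a$, where $t_0$ is a root of unity and $a\in\R$.

We argue by descending induction on those $c$ with $M[c]\neq0$. By hypothesis, $M/M[>c]$ inherits a basis in which $T$ has entries in $\Z[q,q\inv]$. The decomposition $M=\bigoplus_{c'}M[c']$ is orthogonal, so it is compatible with $\clL$. On the quotient, $q^{-a-2c}T$ therefore tends, as $q\to\infty$, to $t_0$ times the orthogonal projection onto the limit of $M[c]$. The limit of $q^{-a-2c}T$ is an integer matrix. Hence $t_0=\pm1$, and the projection is an integer matrix in an orthonormal basis. Such a projection is diagonal, which completes the induction.
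\end{proof}

\subsection{Based module structure of irreducible modules}
We recall the definition from \cite{W23a}. Let $V$ be an $X^\imath$-weight module with a contragredient Hermitian form, its lattice $\clL_V=\{v\mid(v,v)\in\bfK_\infty\}$, a $\Uidot_\bfA$-stable $\bfA$-form $V_\bfA$, an $\imath$bar-involution $\psii$, and a basis $\clB$ of $\clL_V/q\inv\clL_V$. It is \emph{based} if the map
$$\clL_V\cap V_\bfA\cap\psii(\clL_V)\to\clL_V/q\inv\clL_V$$
is bijective and the preimages of the elements of $\clB$ are fixed by $\psii$.

\begin{theo}\label{t:based}
Each $V^\imath(\nu)$ is defined over $\bfK$ and is a based $\Ui$-module. The based structures can be chosen so that, for every $M=V(\blm)$ and every $c$, the module $M[\geq c]/M[>c]$ is isomorphic, by a constant matrix, to a direct sum of modules $V^\imath(\nu)$ with $c(\nu)=c$.
\end{theo}

\begin{proof}
By Theorem \ref{t:cell}(2), the constant endomorphisms of $M[\geq c]/M[>c]$ form a semisimple $\C$-algebra, whose scalar extension is the whole endomorphism algebra. Choose matrix units in it. They decompose the module into absolutely irreducible summands $V=\bfK\otimes_\C V_0$, where $V_0$ consists of constant vectors. Isomorphic summands are isomorphic by constant matrices.

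Put $V_\bfA=\bfA\otimes V_0$. This is the intersection of $V$ with the $\bfA$-form of the subquotient, so it is $\Uidot_\bfA$-stable. The $\C$-linear involution $\psii$ fixes $V_0$. Identify the subquotient with $M[c]$ and restrict the Hermitian form. Since the decomposition of $M$ is orthogonal, $\clL_V=\bfK_\infty\otimes V_0$. Hence $\clL_V\cap V_\bfA\cap\psii(\clL_V)=V_0$, and any orthonormal basis at $q=\infty$ makes $V$ based.

It remains to show that $V$, up to a constant isomorphism, depends only on $\nu$. Modules equipped with a $\C$-form, together with the constant module maps, form an abelian category. By the Jordan--H\"older theorem in this category, two isomorphic irreducible subquotients of one $V(\blm)$ are isomorphic by a constant matrix. The filtration of \cite[27.1.8]{L93} is preserved by $\psii$, so it exhibits $V(\blm)$ as an iterated extension of modules $V(\lm)$ in this category. It therefore suffices to show the following: if $V(\lm)$ and $V(\lm')$ both contain $V^\imath(\nu)$, then they are subquotients of one $V(\blm)$.

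Comparison of $X^\imath$-weights gives $\lm-\lm'\in Q+(1-\theta)X$. Choose $\eta,\eta'\in(1-\theta)X^+$ with $\lm+\eta\equiv\lm'+\eta'$ modulo $Q$. A Cartan embedding followed by $f_\eta\otimes\id$ gives a surjection $V(\eta+\lm)\to V(\lm)$ with $v_{\eta+\lm}\mapsto v_\lm$. It preserves crystal lattices by (F3). It preserves $\bfA$-forms and commutes with $\psii$, because the highest weight vector generates the $\bfA$-form over $\Uidot_\bfA$ \cite{BW18}. So it is constant. The same applies to $\lm'$.

Finally, let $\gamma$ be a common weight of $V(\lm+\eta)$ and $V(\lm'+\eta')$. For large $\mu$, both modules occur in $V(\mu^*)\otimes V(\mu+\gamma)$.
\end{proof}

\subsection{The Peter--Weyl theorem}
\begin{theo}\label{t:PW}
The two-sided ideal $\Uidot[\geq c]$ has finite codimension, and it is spanned by a subset of the $\imath$canonical basis. Moreover,
$$\Uidot[\geq c]/\Uidot[>c]\simeq\bigoplus_{c(\nu)=c}\End V^\imath(\nu),$$
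and every two-sided cell of $\Uidot$ is finite.
\end{theo}

\begin{proof}
The function $c(\nu)$ is a positive definite quadratic form plus a linear form. So only finitely many $\nu$ satisfy $c(\nu)\leq c$. The finiteness of the codimension and the displayed isomorphism follow from the density theorem.

Put $v_{\lm,\mu}=v_{\wb\lm}\otimes v_\mu$. By the integrability theorem of \cite{W25}, each $X^\imath$-weight vector of a finite-dimensional $\U$-module is the image of some $v_{\lm,\mu}$ under a homomorphism of $\Uidot$-modules defined on $\Uidot v_{\lm,\mu}$. Hence $u\in\Uidot[\geq c]$ if and only if
$$uv_{\lm,\mu}\in V(\lm,\mu)[\geq c]\qquad\text{for all }\lm,\mu\in X^+.$$
By (F3) and Theorem \ref{t:cell}(1), each of these conditions defines a subspace spanned by $\imath$canonical basis elements. So does their intersection.

The ideals $\Uidot[\geq c]$ have intersection zero. Each two-sided cell therefore lies in the basis of a single quotient $\Uidot[\geq c]/\Uidot[>c]$, and this basis is finite.
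\end{proof}

\end{document}
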